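\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\II}[2]{[\![#1,#2]\!]}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\title{Muller's ratchet on a recombining chromosome:\\ crossovers must outpace mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We determine how much recombination is needed to halt Muller's ratchet on a linear chromosome. The model is the Wright--Fisher diffusion for a population of size $N$ with $L$ loci under purifying selection, deleterious mutations at rate $\lambda$ per locus and crossovers at rate $r$ between neighbouring loci. A click is the fixation of a deleterious allele. We prove that the mean clicking time $t_C$ has a threshold at $r=\lambda$, whatever the strength of selection above $\lambda$. For $\log N\lesssim L=N^{o(1)}$, we have $\log t_C=N^{1+o(1)}$ if $r>\lambda$, while $\log t_C\le N^{1-\eps}$ if $r<\lambda$. When $L$ is large but at most a small multiple of $\log N$, we show that $\log t_C=Ne^{-(\psi+o(1))L}$ with an explicit $\psi$. This exponent gives back Haigh's size of the fittest class at $r=0$ and vanishes exactly for $r\ge\lambda$. Below the threshold, the upper bounds come from repeated sweeps of almost mutation-free chromosomes, which carry a few deleterious alleles to fixation.

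\section{Introduction}

\subsection{General presentation}

Deleterious mutations arise continually and are almost never reverted. An asexual population that has lost its least loaded class cannot rebuild it. Muller \cite{M64} saw in this ratchet a reason for the success of recombination, which can assemble a mutation-free genome from two loaded ones. The protection is not absolute. Once a deleterious allele is fixed, no crossover can remove it, and the ratchet has clicked. The quantitative question behind Muller's argument is thus how much recombination is needed to keep such clicks rare. It has been studied through simulations and approximations \cite{F74,PNL87,B88,CMC93}. We know of no theorem that answers it for a chromosome with many selected loci.

The rigorous results on clicks concern populations without recombination. The ratchet clicks in finite time \cite{AP13}, and it approaches a unique quasi-stationary distribution between clicks \cite{MPV}. Its moments have a small noise expansion \cite{HPW}, and the click rate is known in a metastable regime of a variant with tournament selection \cite{ISW}. The present paper starts from the motivation of \cite{MPV}, namely the comparison between sexual and asexual reproduction, and treats the sexual side of it.
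\medskip

We prove that the ratchet is halted when the crossover rate exceeds the deleterious mutation rate, and that it is not when the inequality is reversed (Theorem~\ref{th:thr}). By ``halted'' we mean that the clicking time is $\exp(N^{1+o(1)})$, as for a single locus. We also identify the quantity that replaces the size of the fittest class in the presence of crossovers (Theorem~\ref{th:exp}).

The equations do not close on any small set of loci, and the number of genotypes may far exceed $N$. The lower bound on the clicking time relies on a weighted norm in which the mutation--selection equilibrium is stable, with losses that are only polynomial in $L$.

The upper bound is more delicate. A single sweep does not fix a deleterious allele, because the wild type escapes by recombination. Many sweeps are needed, and each must start before the population is back at equilibrium. We analyse them through an exact property of single crossovers: given that a locus descends from the founder of a sweep, the two sides of the chromosome are independent. This holds however complicated the rest of the population is.
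\medskip

The model is defined in Section~\ref{sec:model}. The results are stated in Section~\ref{sec:res} and discussed in Section~\ref{sec:out}. Section~\ref{sec:low} proves the lower bound. Sections~\ref{sec:hit} and~\ref{sec:det} prepare the upper bound, which is proved in Section~\ref{sec:up}. The two main theorems are deduced in Section~\ref{sec:end}.

\subsection{The mathematical model}\label{sec:model}

\subsubsection{The diffusion}

A genotype is a word $\omega\in\{0,1\}^L$, with $L\ge2$. The letter $0$ is the wild type, the letter $1$ is deleterious, and $|\omega|=\sum_j\omega_j$ is the load. The state of the population is an element $x$ of the set $\cX_L$ of probability measures on $\{0,1\}^L$. We fix a selection coefficient $\alpha$, a mutation rate $\lambda$ and a crossover rate $r$, with
\[
\alpha>\lambda>0,\qquad r>0,\qquad \theta:=\lambda/\alpha,\qquad \kappa:=\alpha-\lambda .
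\]
(If $\alpha\le\lambda$, the wild type is lost even in an infinite population.) For a function $f$ of the genotype, the drift is
\begin{equation}\label{eq:b}
b(x)(f):=\lambda\sum_{j=1}^L x\big(f(\omega^j)-f(\omega)\big)-\alpha\,\Cov_x(f,|\omega|)+r\sum_{z=1}^{L-1}\big(x^{\le z}\otimes x^{>z}-x\big)(f).
\end{equation}
Here $\omega^j$ is $\omega$ with a $1$ at locus $j$, and $x^{\le z}$, $x^{>z}$ are the marginals of $x$ on the two sides of the link $(z,z+1)$. The three terms describe irreversible mutation, selection without epistasis and single crossovers.

For $N\ge1$, the Wright--Fisher diffusion is the continuous process $X$ in $\cX_L$ such that, for any $f$,
\[
\cM_t(f):=X_t(f)-X_0(f)-\int_0^t b(X_s)(f)\,ds
\]
is a martingale with bracket $N^{-1}\int_0^t\Var_{X_s}(f)\,ds$. This martingale problem is well posed and $X$ is a strong Markov process \cite[Theorem 8.2.8]{EK}. We denote its generator by $\cL$ and its law from $x$ by $\PP_x$.

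\subsubsection{The clicks}

For $A\subset\II1L$, let $x_A:=x(\omega_A\equiv0)$ be the frequency of the genotypes with no mutation in $A$, and let $x_j:=x_{\{j\}}$. With $A^{\le z}$ and $A^{>z}$ the two parts of $A$, the drift of $x_A$ is
\begin{equation}\label{eq:bA}
b_A(x)=-\lambda|A|\,x_A+\alpha\sum_{i=1}^L\big(x_{A\cup\{i\}}-x_Ax_i\big)+r\sum_{z=1}^{L-1}\big(x_{A^{\le z}}\,x_{A^{>z}}-x_A\big).
\end{equation}
The ratchet clicks at time
\[
\tau:=\inf\{t\ge0:\ X_j(t)=0\text{ for some }j\}.
\]
From this time on, the mutation-free genotype can never be rebuilt. The mutation--selection equilibrium $\pi$ is the product measure under which each locus is mutated with probability $\theta$. The mean clicking times from equilibrium and from the worst initial condition are
\[
t_C:=\EE_\pi[\tau],\qquad t_C^\vee:=\sup_{x\in\cX_L}\EE_x[\tau].
\]

\subsubsection{Notations}

$\II mn$ is the set of integers from $m$ to $n$. The letter $C$ denotes constants that may change from line to line. They may depend on $\alpha,\lambda,r$ and on the parameters $\gamma$ or $\eps$ of the statement being proved, but never on $N$, $L$ or the window length $M$ introduced below. We often use that a continuous martingale started at $0$, with bracket at most $v$, exceeds $y$ in absolute value with probability at most $2e^{-y^2/2v}$.

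\section{Results on the clicking time}\label{sec:res}

\subsection{The threshold}

\begin{theo}\label{th:thr}
Let $N\to\infty$, with $\liminf L/\log N>0$ and $\log L=o(\log N)$.
\begin{enumerate}[label=(\roman*)]
\item If $r>\lambda$, then $\log t_C=N^{1+o(1)}$.
\item If $r<\lambda$, there exists $\eps>0$ such that $\log t_C\le N^{1-\eps}$ for $N$ large.
\end{enumerate}
The same holds for $t_C^\vee$.
\end{theo}

In case (i) the chromosome may be so long that $N\pi(\omega\equiv0)=N(1-\theta)^L$ tends to $0$. This is the regime where an asexual ratchet is expected to click fast.

\subsection{The exponent}

For $t,\gamma\ge0$, let
\begin{equation}\label{eq:psi}
a(t):=\frac{\alpha-\lambda e^{-\kappa t}}{\kappa},\qquad \psi(\gamma):=\sup_{t\ge0}\big(\log a(t)-\gamma t\big).
\end{equation}
The function $a'/a$ decreases from $\lambda$ to $0$. Hence $\psi(\gamma)=0$ for $\gamma\ge\lambda$, while
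\[
\psi(\gamma)=\log\frac{\alpha}{\kappa+\gamma}-\frac\gamma\kappa\,\log\frac{\lambda(\kappa+\gamma)}{\alpha\gamma}>0\qquad\text{for }0<\gamma<\lambda .
\]
The function $\psi$ is continuous and $\psi(0)=-\log(1-\theta)$.

\begin{theo}\label{th:exp}
There exists $c_0=c_0(\alpha,\lambda,r)>0$ such that, if $L\to\infty$ and $L\le c_0\log N$, then
\[
\log t_C=N\exp\big(-(\psi(r)+o(1))\,L\big).
\]
The same holds for $t_C^\vee$.
\end{theo}

\subsection{Bounds for finite $N$ and $L$}

Both theorems follow from the next two. The first puts no restriction on $N$ and $L$.

\begin{theo}\label{th:low}
For any $\gamma\in(0,r)$, there exists $C$ such that, for all $N\ge1$, $L\ge2$ and $t\ge0$,
\[
\PP_\pi(\tau\le t)\le(1+t)\exp\big(CL^2-NL^{-C}e^{-\psi(\gamma)L}\big).
\]
\end{theo}

\begin{theo}\label{th:up}
We always have $\log t_C^\vee\le CNL$. If $r<\lambda$, there exists $c_0>0$ with the following property. For any $\eps>0$ there is $M_0$ such that, whenever $L\le N^{c_0}$ and $M:=L\wedge\lfloor c_0\log N\rfloor\ge M_0$,
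\[
\log t_C^\vee\le N\,e^{-(\psi(r)-\eps)M}.
\]
\end{theo}

\section{Outlook}\label{sec:out}

\subsection{Interpretation of the exponent}

Introduce a small mass of mutation-free chromosomes into a population at equilibrium. By time $t$, selection has multiplied the mass of their descendants by $a(t)^L$, and a fraction of about $e^{-rLt}$ of these has escaped crossovers. The largest amplification is thus about $e^{\psi(r)L}$. Genetic drift produces a mass $m$ with probability about $e^{-Nm}$. A sweep therefore has logarithmic cost $Ne^{-\psi(r)L}$, and Theorem~\ref{th:exp} says that a click has the same cost at this precision.

At $r=0$ this quantity is $N(1-\theta)^L$, the size of the fittest class singled out by Haigh \cite{H78}. When $r<\lambda\ll\alpha$, with $U=\lambda L$ and $R=rL$, the exponent $\psi(r)L$ is close to $\big(U-R-R\log(U/R)\big)/\alpha$. It takes the place of the usual ratio $U/\alpha$.

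\subsection{Previous estimations and related ideas}

Without recombination, the click rate has been estimated by one-dimensional approximations \cite{EPW09} and by path integrals \cite{NS12}. With recombination, the classical theory of background selection \cite{HK95} replaces $N$ at locus $k$ by an effective size
\[
N\exp\Big(-\sum_j\frac{\lambda\alpha}{(\alpha+r|j-k|)^2}\Big).
\]
This remains of order $N$ as $L\to\infty$. Inserted in a one-locus formula, it would predict that $\log t_C$ is of order $N$ for every $r>0$. Theorem~\ref{th:thr}(ii) shows that this prediction fails for $r<\lambda$.

The idea that a block of genome responds to selection as a unit when its selective effect exceeds its map length goes back to Barton \cite{Ba83}. The transient growth of clones limited by outcrossing is analysed heuristically in \cite{NS11}. The product structure of single crossovers with additive selection was exploited in \cite{BB03}. For one selected site, the selection--recombination equation is solved in \cite{AB21} through dual processes with resetting, and the process of Section~\ref{sec:dual} is of this kind. The use of cross ratios in Section~\ref{sec:track} is Birkhoff's \cite{Bi57}.

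\subsection{What remains open}

We identify the exponent only for $L\le c_0\log N$. For longer chromosomes and $r<\lambda$, our two bounds do not match. We expect that $\log t_C=N^{(1-\beta\psi(r))_++o(1)}$ when $L\sim\beta\log N$, for any $\beta$. At the critical point $r=\lambda$, the bounds give $\log t_C=N^{1+o(1)}$ when $L=O(\log N)$, but they do not cover the whole range of Theorem~\ref{th:thr}.

\section*{Proofs}

\section{Proof of Theorem \ref{th:low}}\label{sec:low}

We fix $\gamma\in(0,r)$. We first define a distance to $\pi$, then control the linearised dynamics, and finally show that the process returns close to $\pi$ after each relaxation period.

\subsection{Step 1: test functions adapted to the drift}

Let $\chi(0):=\lambda/\kappa$, $\chi(1):=-1$ and $\phi_t:=1+(1-e^{-\kappa t})\chi$, so that $0<\phi_t\le\phi_t(0)=a(t)$. For $T\in\mathbb R_+^L$, let $|T|:=\sum_iT_i$ and
\[
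\Phi_T(\omega):=\prod_i\phi_{T_i}(\omega_i),\qquad f_{j,T}(\omega):=\chi(\omega_j)\,\Phi_T(\omega).
\]
The function $f_{j,T}$ is only considered when $T_j=0$. We set
\[
\|x\|:=\max_j\ \sup_{T:\,T_j=0}\ e^{-\gamma|T|}\,|x(f_{j,T})| .
\]
Then $\|\pi\|=0$. Since $x(f_{j,0})=x_j/(1-\theta)-1$, no click has occurred as long as $\|X_t\|<1$. The definition of $\psi$, and a telescopic sum over the loci, give
\begin{equation}\label{eq:Phi}
\Phi_T\le e^{\psi(\gamma)L+\gamma|T|},\qquad |x(\Phi_T)-1|\le L\,\|x\|\,e^{\gamma|T|}.
\end{equation}

Given $j$, let $T^z$ be obtained from $T$ by setting to $0$ the coordinates on the side of the link $(z,z+1)$ that does not contain $j$. Consider the Markov generator
\[
\mathcal G_jF(T):=\sum_{i\ne j}\partial_iF(T)+r\sum_{z}\big(F(T^z)-F(T)\big).
\]

\begin{lem}\label{lem:drift}
We have $b(x)(f_{j,T})=(\mathcal G_j-\kappa)[x(f_{j,\cdot})](T)+\mathcal R_j(x,T)$, where
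\[
|\mathcal R_j(x,T)|\le(\kappa+r)L^2\,\|x\|^2\,e^{\gamma|T|}.
\]
\end{lem}

\begin{proof}
For a function $\phi$ of one allele $y\in\{0,1\}$, let
\[
\mathcal A\phi(y):=\lambda(\phi(1)-\phi(y))+(\lambda-\alpha y)\phi(y).
\]
One checks that $\mathcal A1=\kappa\chi$ and $\mathcal A\chi=-\kappa\chi$, so that $\mathcal A\phi_t=\partial_t\phi_t$. With $\mathcal A_i$ acting on locus $i$, mutation and selection contribute $x(\sum_i\mathcal A_if)-\kappa\,x(f)\sum_ix(f_{i,0})$ to $b(x)(f)$. Moreover $(x^{\le z}\otimes x^{>z})(f_{j,T})=x(f_{j,T^z})\,x(\Phi_{T-T^z})$. The identity therefore holds with
\[
\mathcal R_j(x,T)=-\kappa\,x(f_{j,T})\sum_ix(f_{i,0})+r\sum_zx(f_{j,T^z})\big(x(\Phi_{T-T^z})-1\big),
\]
and the bound follows from \eqref{eq:Phi}.
\end{proof}

\subsection{Step 2: an exponential moment for the dual process}\label{sec:dual}

Let $(T(s))_{s\ge0}$ be the process with generator $\mathcal G_j$, and let $\mathbf E_T$ denote its expectation from $T$.

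\begin{lem}\label{lem:dual}
With $G:=(eL)^{2\gamma/(r-\gamma)}$, we have $\mathbf E_T[e^{\gamma|T(s)|}]\le G\,e^{\gamma|T|}$ for all $s\ge0$.
\end{lem}

\begin{proof}
Drive the jumps by independent Poisson processes of rate $r$ on $\mathbb R$, one for each link. Let $E_z$ be the time elapsed at time $s$ since the last point on link $z$. Then $T_i(s)\le T_i+\min_zE_z$, where $z$ ranges over the links between $i$ and $j$. The two sides of $j$ are independent, so it suffices to bound
\[
e_n:=\mathbf E\Big[\exp\Big(\gamma\sum_{k=1}^n\min_{z\le k}E_z\Big)\Big],\qquad e_0=1 .
\]
The minimum of $E_1,\dots,E_n$ is exponential with rate $nr$ and is attained at an independent uniform index. By lack of memory, $e_n=\frac{r}{r-\gamma}\,\frac1n\sum_{k<n}e_k$. Hence
\[
e_n=\prod_{k=1}^n\Big(1+\frac{\gamma}{(r-\gamma)k}\Big)\le(en)^{\gamma/(r-\gamma)}.\qedhere
\]
\end{proof}

\subsection{Step 3: return to equilibrium}

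\begin{lem}\label{lem:ret}
Let $t_R:=\kappa^{-1}\log(4G)$ and $\delta:=\kappa/(16(\kappa+r)L^2G^3)$. If $\|x\|\le\delta$, then
\[
\PP_x\big(\tau>t_R,\ \|X_{t_R}\|\le\delta\big)\ge1-\exp\big(CL^2-NL^{-C}e^{-\psi(\gamma)L}\big).
\]
\end{lem}

\begin{proof}
Let $S$ be the first time at which $\|X_t\|\ge2G\delta$. Since $2G\delta\le1/L$, we have $S\le\tau$. Fix $j$ and $T$, and set $F_s:=e^{-\kappa s}\mathbf E_T[f_{j,T(s)}]$, which is a function of $\omega$. By Lemma~\ref{lem:drift} and It\^o's formula for $s\mapsto X_s(F_{t-s})$,
\begin{equation}\label{eq:duh}
X_t(f_{j,T})=x(F_t)+\int_0^te^{-\kappa(t-s)}\mathbf E_T\big[\mathcal R_j(X_s,T(t-s))\big]ds+\int_0^td\cM_s(F_{t-s}).
\end{equation}
By Lemma~\ref{lem:dual}, the first term is at most $e^{-\kappa t}G\delta\,e^{\gamma|T|}$ in absolute value. For $t\le S$, the second is at most
\[
\kappa^{-1}(\kappa+r)L^2(2G\delta)^2G\,e^{\gamma|T|}=\tfrac{\delta}{4}\,e^{\gamma|T|}.
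\]
For the third, we use $|f_{j,T}|\le C\Phi_T$ and \eqref{eq:Phi}. They give, for $s\le S$ and $u\ge0$,
\[
\|F_u\|_\infty\le Ce^{-\kappa u}G\,e^{\psi(\gamma)L+\gamma|T|},\qquad X_s(|F_u|)\le Ce^{-\kappa u}G\,e^{\gamma|T|}.
\]
The stochastic integral stopped at $S$ thus has bracket at most $CN^{-1}G^2e^{\psi(\gamma)L+2\gamma|T|}$. It exceeds $\frac\delta8e^{\gamma|T|}$ in absolute value with probability at most $2\exp(-NL^{-C}e^{-\psi(\gamma)L})$.

We now discretise $T$ and $t$. The functions $e^{-\gamma|T|}f_{j,T}$ are bounded by $C^Le^{-\gamma|T|}$ and are $C^L$-Lipschitz in $T$, while $\delta\ge e^{-CL}$. So we can select $e^{CL^2}$ of them that approximate all the others within $\delta/32$ in supremum norm.

Next, divide $[0,t_R]$ into $e^{CL}$ equal intervals. If $C$ is large enough, then for each selected function $g$ and each interval, $X_t(g)$ varies by at most $\delta/16$ on the interval, except with probability $2e^{-N}$.

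We apply the bound on the stochastic integral to every selected function and every grid time. Outside an event of the announced probability, we obtain, for all $t\le S\wedge t_R$,
\[
\|X_t\|\le e^{-\kappa t'}G\delta+\delta/2,
\]
where $t'$ is the last grid time not exceeding $t$. The right-hand side is less than $2G\delta$, so $S>t_R$. At $t=t_R$ it is less than $\delta$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{th:low}}

We start from $\pi$ and apply Lemma~\ref{lem:ret} at the times $nt_R$, $n\le t/t_R$, using the Markov property. Since $t_R\ge\kappa^{-1}\log4$, a union bound gives the theorem. \qed

\section{Two hitting estimates}\label{sec:hit}

We bound Laplace transforms from below, because they combine well under the strong Markov property. If $q:=\inf_x\EE_x[e^{-\tau}]$, then $\PP_x(\tau\le\log(2/q))\ge q/2$ for all $x$. Therefore
\begin{equation}\label{eq:lap}
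\log t_C^\vee\le2\log(2/q).
\end{equation}
Let $C_*:=\lambda+\alpha+r$. From \eqref{eq:bA},
\begin{equation}\label{eq:bbounds}
b_A\ge-C_*L\,x_A,\qquad b_{\{j\}}\le\alpha L\,x_j(1-x_j)-\lambda x_j .
\end{equation}
In this section $\Gamma:=CL$, with $C$ large enough.

\subsection{Loss of a rare allele}

\begin{lem}\label{lem:kill}
For any $x$ and $j$, we have $\EE_x[e^{-\tau}]\ge\exp\big(-\Gamma(Nx_j+\sqrt{Nx_j})\big)$.
\end{lem}

\begin{proof}
Let $y=x_j>0$, $g(y):=\Gamma(Ny+\sqrt{Ny})$ and $F:=e^{-g}$. We have $g''\le0$, $g'\ge\Gamma N\ge4\alpha LN$ and $y\,g'^2\ge\Gamma^2N/4$. By \eqref{eq:bbounds},
\[
\frac{\cL F}{F}\ge\frac{y(1-y)\,g'^2}{4N}+\lambda y\,g'\ge\frac{(1-y)\Gamma^2}{16}+\lambda y\,\Gamma\ge1 .
\]
So $e^{-t}F(X_t)$, stopped at $\tau$, is a submartingale bounded by $1$. Optional stopping gives the result.
\end{proof}

With \eqref{eq:lap}, this proves the first claim of Theorem~\ref{th:up}.

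\subsection{Rebuilding the mutation-free class}

\begin{lem}\label{lem:build}
Let $\mu\le1/2$ and $S:=\inf\{t:\ X_{\II1L}(t)\ge\mu\text{ or }\min_jX_j(t)\le1/N\}$. For any $x$,
\[
\EE_x[e^{-S}]\ge\exp\big(-\Gamma N\mu-CL\log(NL)\big).
\]
\end{lem}

\begin{proof}
We may assume $S>0$. Let $y_j:=x_{\II1j}$ and $\delta:=r/(N(C_*L+1))\le1/2$, and set
\[
g:=\sum_{j<L}\delta^{L-j}y_j+e^{\Gamma Ny_L}-1 .
\]
Before $S$, the crossovers on the link $(j-1,j)$ give $\cL y_j\ge-C_*Ly_j+ry_{j-1}/N$ for $j\ge2$. Since $y_L\le1/2$,
\[
\cL e^{\Gamma Ny_L}\ge\Gamma Ne^{\Gamma Ny_L}\Big(\frac{ry_{L-1}}N+\big(\tfrac\Gamma4-C_*L\big)y_L\Big)\ge\frac{ry_{L-1}}N+e^{\Gamma Ny_L}-1 .
\]
By the choice of $\delta$, it follows that $\cL g\ge g$ before $S$. Finally, $g\ge\delta^{L-1}/N$ at time $0$ and $g\le e^{\Gamma N\mu}$ up to time $S$. Optional stopping concludes.
\end{proof}

\section{A cheap deterministic path towards a click}\label{sec:det}

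In this section $r<\lambda$, $\psi:=\psi(r)$, and the chromosome has $M$ loci. We write $b$ and $\pi$ for the drift and the equilibrium on $\cX_M$, and $\|\cdot\|_1$ for the $\ell^1$ norm.

\begin{prop}\label{prop:path}
Let $\eps\in(0,\psi)$. For $M$ large enough, there is a piecewise $\mathcal C^1$ path $(p_t)_{t\le t_f}$ in $\cX_M$, with $p_0=\pi$ and $t_f\le M^3$, such that:
\begin{enumerate}[label=(\alph*)]
\item the sum of the $\ell^1$ norms of its jumps is at most $e^{-M^2/2}$;
\item between the jumps, $v_t:=\dot p_t-b(p_t)$ satisfies $\|v_t\|_1\le M^4$ and
\[
\int_0^{t_f}\sum_\omega\frac{v_t(\omega)^2}{p_t(\omega)}\,dt\le e^{-(\psi-\eps)M};
\]
\item $p_{t_f}(\omega_k=0)\le e^{-M^2}$ for some locus $k$.
\end{enumerate}
\end{prop}

The path consists of $M^2$ cycles, each made of a sweep followed by a rest. The founders of a sweep are free of mutations except on a sparse set of loci. We show that the wild type becomes rarer at no less than half of these loci.

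\subsection{Definition of a cycle}

For $p\in\cX_M$ with full support, we measure the abundance of the wild type at locus $j$ by
\[
h_j(p):=\max_{A\not\ni j}\ p(\omega_j=0\mid\omega_A\equiv0).
\]
Let $H_t(h)$ solve the one-locus equation $\dot H=\kappa H-\alpha H^2$ with $H_0=h$, that is,
\[
1/H_t(h)=e^{-\kappa t}/h+(1-e^{-\kappa t})\,\alpha/\kappa .
\]
It is increasing in $h$. It satisfies $H_t(1)=1/a(t)$, $H_t(h)\le e^{\kappa t}h$, and $H_t(h)\le\Lambda H_t(h/\Lambda)$ for $\Lambda\ge1$.

\paragraph{Choice of the parameters.}
Let $t_0$ be the duration of the rest, and let
\[
s_t:=\alpha\big(H_t(1)-H_{t+t_0}(1)\big).
\]
As $t_0\to\infty$, $s_t$ converges uniformly to $\alpha/a(t)-\kappa=a'(t)/a(t)$. By \eqref{eq:psi}, we can fix $t_0$, $0<t_1<t_2$ and $\delta>0$ such that
\begin{equation}\label{eq:choice}
s_t\ge r+2\delta\ \text{ on }[0,t_2],\qquad\int_0^{t_1}(s_t-r)\,dt\ge\psi-\eps/4 .
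\end{equation}
We set $\Lambda:=2e^{2+2\kappa(t_0+t_2)}$. Let $F$ be the set of multiples of $d:=\lceil M^{3/4}\rceil$ in $\II1M$. Its cardinality $K$ is equivalent to $M^{1/4}$.

\paragraph{The sweep.}
The cycle starts from a state $p$ with full support such that $h_j:=h_j(p)\le H_{t_0}(1)$ for all $j$. This holds for $\pi$. Let $\nu$ be the product measure whose wild-type probabilities are
\[
\nu_j:=1\quad(j\notin F),\qquad\nu_k:=h_k/\Lambda\quad(k\in F).
\]
We give each locus a label $\ell_j$, equal to $1$ (\emph{new}) if it descends from $\nu$ and to $0$ (\emph{old}) otherwise. Labels do not mutate, and they follow their locus in crossovers. Let $n(\ell)$ and $m(\ell)=M-n(\ell)$ be the numbers of new and old loci. Let $B(\ell)$ be the number of maximal new intervals.

The labelled population $\hat p_t$, a law on pairs $(\omega,\ell)$, starts from
\[
(1-e^{-M^2})\,p\otimes\delta_{\ell\equiv0}+e^{-M^2}\,\nu\otimes\delta_{\ell\equiv1}.
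\]
It follows the analogue of \eqref{eq:b}, with an additional selection term $\beta_t\,\Cov(f,n)$. Let $P_t$ be the law of $\ell$ and $Z_t:=P_t(\ell\equiv1)$. We take $\beta_t=M^2$ until $Z_t$ reaches $e^{-(\psi-\eps/2)M}$, and $\beta_t=0$ afterwards.

The path $p_t$ is the law of $\omega$. It starts with a jump of norm at most $2e^{-M^2}$, and then satisfies $v_t(f)=\beta_t\Cov_{\hat p_t}(f,n)$. Hence $\|v_t\|_1\le2M^3$ and, by Jensen's inequality,
\begin{equation}\label{eq:cost}
\sum_\omega\frac{v_t(\omega)^2}{p_t(\omega)}\le\beta_t^2\,\Var_{P_t}(n)\le\beta_t^2M^2\,P_t(n\ge1).
\end{equation}
The sweep stops at a time $t_3\in[t_1,t_2]$, chosen in Lemma~\ref{lem:long}. The labels are then forgotten, and the path follows $\dot p=b(p)$ for a time $t_0$.

\subsection{Step 1: conditional independence at new loci}

\begin{lem}\label{lem:str}
Let $j\in\II1M$.
\begin{enumerate}[label=(\roman*)]
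\item Under $\hat p_t(\,\cdot\mid\ell_j=1)$, the allele $\omega_j$, the pairs $(\omega_i,\ell_i)_{i<j}$ and the pairs $(\omega_i,\ell_i)_{i>j}$ are independent, and $\omega_j=0$ with probability $H_t(\nu_j)$.
\item For any $\ell$ with $\ell_j=0$ and any $A\not\ni j$, we have $\hat p_t(\omega_j=0\mid\ell,\ \omega_A\equiv0)\le H_t(h_j)$.
\item Any solution of $\dot p=b(p)$ with full support satisfies $h_j(p_t)\le H_t(h_j(p_0))$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\hat p_t$ as given, and let $\xi_t$ be its restriction to $\{\ell_j=1\}$ or to $\{\ell_j=0\}$. Then $\xi_t$ solves a linear equation. Indeed, a crossover at $z\ge j$ contributes $r(\xi^{\le z}\otimes\hat p^{>z}-\xi)$, and this operator acts only on the loci to the right of $j$. A crossover at $z<j$ acts in the same way only on the loci to the left. Mutation and selection are sums of one-locus operators, up to a scalar.

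The linear flow is therefore a tensor product of a left flow, a one-locus flow at $j$ and a right flow. On $\{\ell_j=1\}$ the initial condition is a product, which proves (i).

On $\{\ell_j=0\}$, split $\xi$ into $\xi^0$ and $\xi^1$ according to $\omega_j$, and view these as measures on the other loci. With $\mathcal U_t$ the sum of the left, right and scalar operators,
\[
\dot\xi^0=(\mathcal U_t-\lambda)\xi^0,\qquad\dot\xi^1=(\mathcal U_t-\alpha)\xi^1+\lambda\xi^0 .
\]
The function $c_t:=1/H_t(h_j)-1$ solves $\dot c=\lambda-\kappa c$. Hence $y:=\xi^1-c_t\xi^0$ solves $\dot y=(\mathcal U_t-\alpha)y$.

Consider the coordinates $y(\ell,\omega_A\equiv0)$, indexed by $\ell$ and $A\not\ni j$. In these coordinates the off-diagonal entries of $\mathcal U_t$ are nonnegative. They come from the crossovers, and from selection, which feeds $A$ from $A\cup\{i\}$ at rate $\alpha$ as in \eqref{eq:bA}. The coordinates are nonnegative at time $0$, by definition of $h_j$, so they remain nonnegative. This is (ii). The same argument without labels gives (iii).
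\end{proof}

Let $D_t(\ell):=\alpha\big(\hat p_t(|\omega|\mid\ell)-\hat p_t(|\omega|\mid\ell\equiv1)\big)+\beta_tm(\ell)$ be the selective disadvantage of $\ell$. We write $\bar D,\bar m,\bar B$ for averages under $P_t$. The labels evolve according to
\begin{equation}\label{eq:P}
\dot P(\ell)=(\bar D-D(\ell))P(\ell)+r\sum_z\big(P^{\le z}\otimes P^{>z}-P\big)(\ell).
\end{equation}
By Lemma~\ref{lem:str}, new loci contribute nothing to $D-\beta m$. An old locus contributes at most $\alpha$. It contributes at least $s_t$ if it lies outside $F$, and at least $-\alpha\ge s_t-2\alpha$ if it lies in $F$.

The number of old loci in $F$ is at most $K$. It is also at most $m/d+B+1$, since there are at most $B+1$ maximal old intervals. Let $\tilde s_t:=s_t-2\alpha/d$, which is at least $r+\delta$ on $[0,t_2]$ for $M$ large. We obtain, on $[0,t_2]$,
\begin{equation}\label{eq:D}
D\ge(\tilde s_t+\beta_t)\,m-2\alpha(B+1),\qquad rm-2\alpha K\le D-\beta_tm\le\alpha m .
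\end{equation}

The next lemma contains the key inequality. It says that crossovers reduce the growth rate of $Z$ by at most $r\bar m$, which can be much smaller than $rM$.

\begin{lem}\label{lem:Z}
On $[0,t_2]$, we have $\bar B\le1-\log Z$ and
\[
\dot Z/Z\ge\bar D-r\bar m\ge(\tilde s_t+\beta_t-r)\,\bar m-2\alpha(\bar B+1).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:str}(i),
\[
Z\cdot P(\ell_z=1)=P(\ell_{\le z}\equiv1)\,P(\ell_{\ge z}\equiv1)\le P(\ell_{\le z}\equiv1)\,P(\ell_{>z}\equiv1).
\]
So the link $z$ contributes at least $-rP(\ell_z=0)$ to $\dot Z/Z$ in \eqref{eq:P}. With \eqref{eq:D}, this gives the bounds on $\dot Z/Z$.

The same independence gives $Z=P(\ell_1=1)\prod_zP(\ell_{z+1}=1\mid\ell_z=1)$. Hence
\[
\bar B\le1+\sum_zP(\ell_{z+1}=0\mid\ell_z=1)\le1-\log Z.\qedhere
\]
\end{proof}

\subsection{Step 2: growth of the founders' lineage}

We first check that, while $Z$ is small, the carriers of new loci are at most polynomially more frequent than the entirely new chromosomes. Let $q:=1+2r/\delta$ and $Z_*:=M^{-2q-5}$.

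\begin{lem}\label{lem:lin}
For $M$ large, $Z$ reaches $Z_*$ at a time $t'\le t_1$. Moreover $\beta_t=0$ for $t\ge t'\wedge(2/M)$, and the integral of \eqref{eq:cost} over the sweep is at most $M^{q+8}e^{-(\psi-\eps/2)M}$.
\end{lem}

\begin{proof}
Let $V_t:=P_t(\Upsilon_t)$, where
\[
\Upsilon_t(\ell):=g(n(\ell))\,e^{2\alpha(t_2-t)B(\ell)},\qquad g(n):=n\Big(\frac M{M+1-n}\Big)^q .
\]
Then $P(n\ge1)\le V$. The function $g$ is superadditive, and $g(M)=M^{q+1}$. Comparison with an integral gives
\begin{equation}\label{eq:g}
2r\sum_{i<n}g(i)\le\frac{2r}{q-1}(M-n+1)\,g(n)=\delta\,(m+1)\,g(n).
\end{equation}

Consider a recombinant. Let $\Upsilon_-$ and $\Upsilon_+$ be the weights of its two parts, each completed by old loci. Its own weight is at most $\Upsilon_-+\Upsilon_++M^{q+1}\Upsilon_-\Upsilon_+$. The two parts are independent, and each has mean weight at most $V$. The crossovers thus contribute to $\dot V$ at most
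\[
r\,P\Big(e^{2\alpha(t_2-t)B}\sum_z\big[g(n_{\le z})+g(n_{>z})-g(n)\big]\Big)+rM^{q+2}V^2,
\]
where $n_{\le z}$ and $n_{>z}$ count the new loci on each side of the link.

Each bracket is nonpositive, and $n_{\le z}$ takes every value in $\II1{n-1}$. By \eqref{eq:g}, $r$ times the sum over $z$ is at most $[\delta(m+1)-r(n-1)]\,g(n)$. Also $\dot Z/Z\ge\bar D-r(M-1)$ by \eqref{eq:P}. Using \eqref{eq:D}, we get
\[
\frac d{dt}\log\frac VZ\le\frac{P\big(\Upsilon\,[-D-2\alpha B+rm+\delta(m+1)]\big)}V+rM^{q+2}V\le2\alpha+\delta+rM^{q+2}V .
\]
Initially $V/Z=M^{q+1}e^{2\alpha t_2}$. So, for $M$ large, $V\le M^{q+2}Z$ as long as $V\le M^{-q-2}$. By continuity, up to time $t'\wedge t_2$,
\begin{equation}\label{eq:V}
P(n\ge1)\le M^{q+2}Z\le1/M .
\end{equation}

On this interval $\bar m\ge M-1$ and $\bar B\le1$. Lemma~\ref{lem:Z} then gives
\[
\dot Z/Z\ge(\tilde s_t+\beta_t-r)(M-1)-4\alpha .
\]
While $\beta_t=M^2$, this rate is at least $M^3/2$. So $Z$ reaches $e^{-(\psi-\eps/2)M}<Z_*$ before time $2/M$. The bound on the cost follows from \eqref{eq:V}.

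Finally, if we had $t'>t_1$, then \eqref{eq:choice} would give $\log Z_{t_1}\ge\eps M/4-o(M)>0$, which is impossible.
\end{proof}

\subsection{Step 3: elimination of the long old blocks}

\begin{lem}\label{lem:long}
For $M$ large, there is a time $t_3\in[t_1,t_2]$ at which $Z\ge M^{-C}$ and, for every interval $I\subset\II1M$,
\[
P(\ell_I\equiv0)\le\tfrac32\exp\big(-|I|/(CK)\big).
\]
\end{lem}

\begin{proof}
Let $W:=-\log Z\ge0$. By Lemma~\ref{lem:Z}, on $[t',t_2]$ we have
\[
\dot W\le-\delta\bar m+2\alpha(W+2),\qquad W(t')=(2q+5)\log M .
\]
By Gr\"onwall's lemma, $W\le C\log M$ on this interval, and hence $\int_{t'}^{t_2}\bar m\,dt\le C\log M$. As $K\gg\log M$, there is an interval $[t_3-1/K,t_3]\subset[t_1,t_2]$ on which the integral of $\bar m$ is at most $1$.

On this interval, let $O_I:=P(\ell_I\equiv0)$. By \eqref{eq:P} and \eqref{eq:D},
\[
\dot O_I\le\big(\alpha(\bar m+2K)-r|I|\big)O_I+r\sum_{z:\ z,z+1\in I}\big(O_{I^{\le z}}O_{I^{>z}}-O_I\big).
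\]
Let $\varrho_t$ solve $\dot\varrho=r/4-3\alpha(\bar m+2K)\varrho$, with $\varrho=0$ at time $t_3-1/K$. We claim that $O_I<\frac32e^{-\varrho_t|I|}$ for all $I$ on the whole interval.

This holds initially. At a first time of equality, for some $I$, we would have $\varrho|I|\ge\log\frac32\ge\frac13$ and $O_{I^{\le z}}O_{I^{>z}}\le\frac32O_I$. Therefore
\[
\dot O_I/O_I\le|I|\big(3\alpha(\bar m+2K)\varrho-r/2\big)<-\dot\varrho\,|I|,
\]
which is impossible at such a time. This proves the claim. It remains to note that $\varrho_{t_3}\ge re^{-9\alpha}/(4K)$.
\end{proof}

\subsection{Step 4: the outcome of a sweep}

\begin{lem}\label{lem:out}
For $M$ large, at least half of the loci $k\in F$ satisfy, at time $t_3$,
\[
\max_A\ \hat p(\ell_k=0\mid\omega_A\equiv0)\le1/\Lambda .
\]
\end{lem}

\begin{proof}
For a set $A$, consider the ratio
\[
\frac{\hat p(\ell,\ \omega_A\equiv0)}{\hat p(\ell\equiv1,\ \omega_A\equiv0)} .
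\]
Denote it by $\zeta_A(I)$ when $\ell$ is old exactly on the interval $I$, and let $\zeta:=\zeta_\emptyset$. By Lemma~\ref{lem:str}(i), for a general $\ell$ the ratio is the product of the $\zeta_A(I)$ over the maximal old intervals of $\ell$. Making such an interval new divides the ratio by $\zeta_A(I)$, so
\[
\hat p(\ell_k=0\mid\omega_A\equiv0)\le\sum_{I\ni k}\zeta_A(I).
\]

We compute $\hat p(\omega_A\equiv0\mid\ell)$ by conditioning successively on the loci of $A$. By Lemma~\ref{lem:str}, a new locus gives the factor $H_t(\nu_j)$, and an old one gives at most $H_t(h_j)$. The latter is at most $H_t(\nu_j)$ outside $F$, and at most $\Lambda H_t(\nu_j)$ in $F$. Thus
\[
\zeta_A(I)\le\Lambda^{|I\cap F|}\,\zeta(I).
\]

For $|I|>d/3$, we use $\zeta(I)\le P(\ell_I\equiv0)/Z$ and Lemma~\ref{lem:long}. These intervals contribute at most $M^C\Lambda^Ke^{-d/(CK)}$ in total. This tends to $0$, because $d/K\sim M^{1/2}$ and $K\sim M^{1/4}$.

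An interval $I\ni k$ with $|I|\le d/3$ contains no other locus of $F$. Let $\zeta_k$ be the sum of $\zeta(I)$ over these intervals. Two such intervals attached to distinct loci of $F$ are disjoint and not adjacent. Therefore
\[
\prod_{k\in F}(1+\zeta_k)\le\sum_\ell\frac{P(\ell)}Z=\frac1Z\le M^C .
\]
So $\log(1+\zeta_k)\le C(\log M)/K$ for at least half of the $k\in F$. For these loci, the probability in the statement is at most $\Lambda\zeta_k+o(1)$, which tends to $0$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:path}}

By Lemma~\ref{lem:str}, every $k\in F$ satisfies $h_k(p_{t_3})\le H_{t_3}(h_k)\le e^{\kappa t_2}h_k$. For the loci given by Lemma~\ref{lem:out}, splitting according to $\ell_k$ yields the better bound
\[
h_k(p_{t_3})\le H_{t_3}(h_k/\Lambda)+H_{t_3}(h_k)/\Lambda\le2e^{\kappa t_2}h_k/\Lambda .
\]
By Lemma~\ref{lem:str}(iii), the rest multiplies each $h_k$ by at most $e^{\kappa t_0}$. It also restores the condition $h_j\le H_{t_0}(1)$ for all $j$, so a new cycle can start.

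By the choice of $\Lambda$, each cycle multiplies $\prod_{k\in F}h_k$ by at most $e^{-K}$. After $M^2$ cycles, some $h_k$ is at most $e^{-M^2}$, which gives (c). The total duration is at most $(t_0+t_2)M^2$. The total size of the jumps is at most $2M^2e^{-M^2}$. The total cost is at most $M^{q+10}e^{-(\psi-\eps/2)M}$. This gives (a) and (b) for $M$ large. \qed

\section{Proof of Theorem \ref{th:up}}\label{sec:up}

The first claim was proved in Section~\ref{sec:hit}. We now assume $r<\lambda$ and $\eps\in(0,\psi)$, where $\psi=\psi(r)$. We call $\II1M$ the window and $J:=\II{M+1}L$ the flank, which may be empty.

The plan is to make the law of the window follow the path of Proposition~\ref{prop:path}. We have no control on the dynamics of a long flank, which may undergo sweeps of its own. We show instead that it stays almost independent of the window. Let
\[
\mu:=N^{-1/100},\qquad\vartheta:=\theta\wedge(1-\theta),\qquad\eps_0:=(\vartheta e^{-\psi-2})^M .
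\]
We have $M\le c_0\log N$ and $L\le e^{M+1}$. We choose $c_0$ so small that $L$, and the finitely many factors of the form $e^{CM}$ met below, are at most $\mu^{-1/10}$. The constants in these exponents depend only on $\alpha,\lambda,r$, so $c_0$ does not depend on $\eps$. Throughout, $M$ is large, and hence so is $N$.

\begin{prop}\label{prop:steer}
Let $t_E:=2\kappa^{-1}\log N+t_f$. If $x_{\II1L}\ge\mu$, then
\[
\PP_x\big(\min_jX_j(t_E)\le4\eps_0\big)\ge\exp\big(-CNe^{-(\psi-\eps)M}\big).
\]
\end{prop}

\subsection{Step 1: the change of measure}

Let $\sigma_t(\omega)$ be bounded and predictable. By Girsanov's theorem, there is a law $\QQ$ under which $X_t(f)$ has the additional drift $\Cov_{X_t}(f,\sigma_t)$, and whose relative entropy with respect to $\PP_x$ is $\frac N2\EE_\QQ\int\Var_{X_t}(\sigma_t)\,dt$. If this integral is surely at most $\mathcal I$, the entropy inequality gives
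\begin{equation}\label{eq:ent}
\QQ(\mathcal E)\ge1/2\quad\Longrightarrow\quad\PP_x(\mathcal E)\ge\tfrac14e^{-N\mathcal I}.
\end{equation}

\paragraph{The quantities to be followed.}
For $j\le M$ and $A\not\ni j$, let $\rho_{j,A}:=X_A/X_{A\cup\{j\}}$. For $A\subset J$ and $w\in\{0,1\}^M$, let
\[
\xi_A(w):=X(\omega_{\II1M}=w,\ \omega_A\equiv0),\qquad Y_A:=\xi_A/X_A,\qquad Y:=Y_\emptyset .
\]
The dependence between window and flank is measured by the logarithmic cross ratios
\[
u_{A,A'}(w,w'):=\log\frac{\xi_A(w)\,\xi_{A'}(w')}{\xi_A(w')\,\xi_{A'}(w)} .
\]

\paragraph{The control.}
To \emph{protect} a set $A$ means to add to $\sigma_t$ the term $\mu^{-1/4}\,\one_{\{\omega_A\equiv0\}}\one_{\{X_A(t)\le\mu\}}$. There are three periods.
\begin{enumerate}
\item For a time $\kappa^{-1}\log N$, we protect $\II1L$.
\item For a further time $\kappa^{-1}\log N$, we protect $J$.
\item For a time $t_f$, we protect $J$ and add a function $\sigma^*_t(w)$ of the window.
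\end{enumerate}
In the third period, time is counted from its beginning. Let $\Delta_t$ be the drift of $Y$ in the absence of $\sigma^*$. We set
\[
\sigma^*_t(w):=\frac{(1-\eps_0)\dot p_t(w)-\Delta_t(w)}{Y_t(w)},\qquad\tilde p_t:=(1-\eps_0)p_t+\eps_0\pi .
\]
The numerator sums to $0$ over $w$, so the drift of $Y$ becomes exactly $(1-\eps_0)\dot p_t$.

The control is switched off for good as soon as the condition attached to the current period fails:
\begin{enumerate}[label=(H\arabic*)]
\item $X_{\II1L}\ge\mu/2$;
\item $X_J\ge\mu/2$, and all the $\rho_{j,A}$ are at most $\alpha/\kappa+2$;
\item $X_J\ge\mu/2$, all the cross ratios $u$ are at most $\mu^{10}$, and $|Y_t-\tilde p_t|\le\eps_0\pi/2$ pointwise.
\end{enumerate}
Under (H1) or (H2), all the $X_A$ are at least $\mu^2$. Under (H3), the family of the $u$ is symmetric, so $|\log(Y_A/Y)|\le\mu^{10}$. Moreover $Y\ge(p+\eps_0\pi)/2$, and all the $\xi_A(w)$ are at least $\mu^2$.

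\paragraph{The cost.}
A protection contributes a variance of at most $\mu^{1/2}$. In the third period, with $b$ the drift on $\cX_M$,
\[
\Delta=b(Y)+\alpha\sum_{i\in J}X_i\,(Y_{\{i\}}-Y)+\mu^{-1/4}\one_{\{X_J\le\mu\}}X_J\,(Y_J-Y).
\]
Under (H3), $\|\Delta-b(Y)\|_1\le\mu^9\le\eps_0$ and $\|Y-p\|_1\le3\eps_0$. The map $b$ is $CM$-Lipschitz in $\ell^1$. So the numerator of $\sigma^*$ differs from $(1-\eps_0)v_t$ by at most $CM\eps_0$ in $\ell^1$. It follows that $\|\sigma^*\|_\infty\le\mu^{-1/10}$ and
\[
\Var(\sigma^*_t)\le4\sum_w\frac{v_t(w)^2}{p_t(w)}+CM^2\eps_0\vartheta^{-M}.
\]
By Proposition~\ref{prop:path}(b), we can take $\mathcal I=Ce^{-(\psi-\eps)M}$ in \eqref{eq:ent}.

\subsection{Step 2: a maximum principle with small errors}

Let $\mathcal E$ be the event that, under $\QQ$, the martingale parts of all the $X_A$ and $\xi_A(w)$ stay below $\mu^{40}=N^{-2/5}$ in absolute value on $[0,t_E]$. Then
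\[
\QQ(\mathcal E)\ge1-2^{L+2}\exp\big(-N^{1/5}/(2t_E)\big)\ge1/2 .
\]
We work on $\mathcal E$, up to the time when the control is switched off. We show that (H1)--(H3) hold with room to spare, so that this time does not occur.

By \eqref{eq:bbounds} and the bound on $\sigma^*$, a protected frequency has nonnegative drift whenever it is below $\mu$. It can thus lose at most $2\mu^{40}$ below this level, or below its starting value if that is smaller. Since $X_J\ge X_{\II1L}$, the protected frequency always exceeds $\mu-4\mu^{40}$.

Let $u_i$ denote one of the $\rho_{j,A}$ in the first two periods, or a cross ratio in the third. It is a function of at most four coordinates, all in $[\mu^2,1]$, with first and second derivatives $O(\mu^{-6})$. The drifts and the duration are $O(\mu^{-1})$. We apply the ordinary chain rule to the coordinates minus their martingale parts. This gives, within a period,
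\[
u_i(t)=u_i(0)+\int_0^tg_i(s)\,ds+e_i(t),\qquad|e_i|\le\mu^{30},
\]
where $g_i$ is the derivative of $u_i$ along the controlled drift.

\begin{lem}\label{lem:max}
Let $(u_i)$ be a finite family of this form, and let $k\in\{0,\kappa\}$. If $g_i\le\mu^{-3}(\max_ju_j-u_i)-ku_i$ for all $i$, then
\[
\max_iu_i(t)\le e^{-kt}\max_iu_i(0)+\mu^{25}.
\]
\end{lem}

\begin{proof}
The function $U:=\max_i(u_i-e_i)$ is absolutely continuous. At an index attaining this maximum, $\max_ju_j-u_i\le2\mu^{30}$. Hence $\dot U\le-kU+(2\mu^{-3}+k)\mu^{30}$ almost everywhere. We integrate over a time at most $\mu^{-1}$.
\end{proof}

\subsection{Step 3: relaxation of the window}

Fix $j\le M$, and let $A^z$ be the part of $A$ on the same side of the link $z$ as $j$. By \eqref{eq:bA}, the derivative of $\rho_{j,A}$ along the uncontrolled drift is
\begin{multline*}
\alpha-\kappa\rho_{j,A}+\alpha\sum_{i\ne j}\frac{X_{A\cup\{i,j\}}}{X_{A\cup\{j\}}}\big(\rho_{j,A\cup\{i\}}-\rho_{j,A}\big)\\
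+r\sum_z\frac{X_{A^z\cup\{j\}}\,X_{A\setminus A^z}}{X_{A\cup\{j\}}}\big(\rho_{j,A^z}-\rho_{j,A}\big).
\end{multline*}
Protecting $\II1L$ adds a nonnegative multiple of $1-\rho_{j,A}$, which is nonpositive. Protecting $J$ adds a nonnegative multiple of $\rho_{j,A\cup J}-\rho_{j,A}$. The coefficients of all the differences sum to at most $\mu^{-3}$.

So Lemma~\ref{lem:max} applies with $k=\kappa$ to $\rho-\alpha/\kappa$ in the first period, and to both $\pm(\rho-\alpha/\kappa)$ in the second. Initially $\rho\le1/\mu$. At the end of the first period, we thus have $1\le\rho\le\alpha/\kappa+1$. Then (H2) holds throughout the second period, at the end of which $|\rho-\alpha/\kappa|\le2\mu^{25}$.

At that time, for $A\subset J$ and $A'\subset\II1M$,
\[
X_{A\cup A'}/X_A=(1-\theta)^{|A'|}\big(1+O(M\mu^{25})\big).
\]
By inclusion--exclusion,
\begin{equation}\label{eq:relax}
|Y_A(w)/\pi(w)-1|\le\mu^{24}\qquad\text{for all }A\subset J\text{ and all }w .
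\end{equation}

\subsection{Step 4: following the path}\label{sec:track}

In the third period, the controlled drift of the vector $\xi_A$ has the form
\[
\mathcal B_t\,\xi_A+\sum_{A''\subset J}q_t(A,A'')\,\xi_{A''}+c_t(A)\,\xi_A,
\]
where the terms are as follows.
\begin{itemize}
\item The matrix $\mathcal B_t$ does not depend on $A$, and its off-diagonal entries lie in $[0,CM]$. It collects mutation and selection in the window, the control $\sigma^*$, and the crossovers at $z<M$, which give $r\,Y^{\le z}\otimes\xi_A^{>z}$.
\item The coefficients $q_t$ are nonnegative. They come from selection in the flank ($\alpha\,\xi_{A\cup\{i\}}$), from the crossovers at $z\ge M$ ($r\,X_{A^{>z}}\,\xi_{A^{\le z}}$) and from the protection (a multiple of $\xi_J$).
\item The coefficient $c_t(A)$ is a scalar.
\end{itemize}

Consider the derivative of $u=u_{A,A'}(w,w')$. The scalars and the diagonal of $\mathcal B_t$ cancel. The terms $\mathcal B_t(w,v)$ and $q_t(A,A'')$ contribute respectively
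\[
\mathcal B_t(w,v)\,\frac{\xi_{A'}(v)}{\xi_{A'}(w)}\big(e^{u_{A,A'}(v,w')-u}-1\big),\qquad
q_t(A,A'')\,\frac{\xi_{A''}(w')}{\xi_A(w')}\big(e^{u_{A'',A'}(w,w')-u}-1\big).
\]
The terms $\mathcal B_t(w',v)$ and $q_t(A',A'')$ are of the same form, by the symmetry $u_{A,A'}(w,w')=u_{A',A}(w',w)$. Under (H3), the sum of all these terms is at most $\mu^{-3}(\max u-u)$.

By \eqref{eq:relax} and Lemma~\ref{lem:max} with $k=0$, all the cross ratios therefore stay below $\mu^{23}$. Moreover, $Y$ has drift $(1-\eps_0)\dot p_t$ and $\tilde p_0=\pi$. By \eqref{eq:relax} and Proposition~\ref{prop:path}(a),
\[
|Y_t(w)-\tilde p_t(w)|\le\mu^{24}+e^{-M^2/2}+2\mu^{40}\le\eps_0\pi(w)/4 .
\]
So (H3) never fails on $\mathcal E$. At time $t_E$, Proposition~\ref{prop:path}(c) gives $X_k\le e^{-M^2}+3\eps_0\le4\eps_0$ for some $k$. Together with \eqref{eq:ent}, this proves Proposition~\ref{prop:steer}. \qed

\subsection{Concluding the proof of Theorem \ref{th:up}}

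Start from any $x$, and let $S$ be the time defined in Lemma~\ref{lem:build}. If $\min_jX_j(S)\le1/N$, we apply Lemma~\ref{lem:kill} at time $S$. Otherwise we apply Proposition~\ref{prop:steer}, and then Lemma~\ref{lem:kill} at time $S+t_E$. By the strong Markov property,
\[
-\log\EE_x[e^{-\tau}]\le CLN\mu+CL\log(NL)+t_E+CNe^{-(\psi-\eps)M}+CL(1+N\eps_0).
\]
Since $L\le e^{M+1}$ and $c_0$ is small, the right-hand side is at most $CNe^{-(\psi-\eps)M}$. As $\eps$ is arbitrary, \eqref{eq:lap} concludes the proof. \qed

\section{Proof of Theorems \ref{th:thr} and \ref{th:exp}}\label{sec:end}

We have $t_C\le t_C^\vee$ and $t_C\ge t\,\PP_\pi(\tau>t)$ for any $t$. Theorem~\ref{th:low} therefore gives
\begin{equation}\label{eq:fin}
\log t_C\ge NL^{-C}e^{-\psi(\gamma)L}-CL^2
\end{equation}
for any $\gamma\in(0,r)$, whenever the right-hand side is large.

\paragraph{Proof of Theorem \ref{th:thr}.}
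If $r>\lambda$, we take $\gamma=\lambda$, so that $\psi(\gamma)=0$. Then \eqref{eq:fin} and the bound $\log t_C^\vee\le CNL$ give (i). If $r<\lambda$, the integer $M$ of Theorem~\ref{th:up} is at least a positive multiple of $\log N$. Taking $\eps=\psi(r)/2$ in that theorem gives (ii). \qed

\paragraph{Proof of Theorem \ref{th:exp}.}
We decrease $c_0$ if necessary, so that $c_0\psi(0)\le1/2$. The first term of \eqref{eq:fin} then dominates the second. Letting $\gamma\uparrow r$ gives the lower bound, since $\psi$ is continuous. If $r<\lambda$, the upper bound is Theorem~\ref{th:up} with $M=L$. If $r\ge\lambda$, then $\psi(r)=0$ and $\log t_C^\vee\le CNL=Ne^{o(L)}$. \qed

\end{document}
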